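\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Dihedral fibers and the Lookup Conjecture in extra-large type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deodhar showed that rational smoothness of a type $A$ Schubert variety at a
torus-fixed point is decided by the degree of that one point in the Bruhat
graph. We prove that the same criterion holds in every Coxeter group of
extra-large type, of any rank, whether or not it is crystallographic. In
particular, these groups satisfy the Lookup Conjecture of Boe--Graham. We also
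describe the dihedral factorizations which can occur at a rationally smooth
point. The proof is a direct induction on length and uses no computer
verification.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Lookup Conjecture}
Let $(W,S)$ be a Coxeter system with reflections $T$, length function $\ell$,
and Bruhat order $\le$, and set $I_w=[e,w]$. For $x\le w$ put
\[
 d_w(x)=\lvert\{\rho\in T\mid x\rho\le w\}\rvert,
 \qquad q_w(x)=d_w(x)-\ell(w).
\]
The first number is the degree of $x$ in the Bruhat graph on $I_w$, and the
second is its \emph{defect}. Deodhar's inequality, proved in this generality by
Dyer \cite{Dyer}, states that $q_w(x)\ge0$.

Defects detect the triviality of Kazhdan--Lusztig polynomials. The
Carrell--Peterson criterion \cite{Carrell} states that
\begin{equation}\label{eq:CP}
 P_{x,w}=1\quad\Longleftrightarrow\quad q_w(y)=0\text{ for all }y\in[x,w].
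\end{equation}
It is available in all Coxeter groups by the positivity and monotonicity
theorems of \cite{EW,Plaza}. If $W$ is the Weyl group of a Kac--Moody group,
both conditions say that the Schubert variety $X_w$ is rationally smooth at the
fixed point $x$ \cite{Kumar}.

The interval $[x,w]$ can be exponentially large, so one would like to test fewer
of its elements. In type $A$ it is enough to test $x$ \cite{Deodhar}. For other
finite Weyl groups, the \emph{Lookup Conjecture} of Boe and Graham \cite{BG}
predicted that it is enough to test $x$ and its upward neighbors. The question
was carried over to type $\widetilde A_2$ by Graham and Li \cite{GL}, and
answered there by Boe and Graham \cite{BGAffine}. Gaetz and Gao \cite{GG}
recently reduced the conjecture for a crystallographic group to its reflection
subgroups of rank three, and deduced it for finite Weyl groups and for
$\widetilde A_n$. Their reduction uses the geometry of Schubert varieties, and
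it takes the rank-three cases as input.

A Coxeter system has \emph{extra-large type} if the order $m_{st}$ of $st$
satisfies $4\le m_{st}\le\infty$ for all distinct $s,t\in S$. Our main result
is that in these groups there is no need to look up at all.

\begin{theorem}\label{thm:main}
Let $W$ have extra-large type and let $x\le w$. If $q_w(x)=0$, then $q_w(y)=0$
for every $y\in[x,w]$. Thus $P_{x,w}=1$ if and only if $q_w(x)=0$.
\end{theorem}

\begin{corollary}\label{cor:lookup}
The Lookup Conjecture holds in every Coxeter group of extra-large type.
\end{corollary}

\begin{corollary}\label{cor:KM}
Consider a Kac--Moody group whose Cartan matrix satisfies $a_{ij}a_{ji}\ge2$
for all $i\ne j$. Then $X_w$ is rationally smooth at a torus-fixed point if and
only if exactly $\dim X_w$ torus-invariant curves of $X_w$ pass through that
point. In particular, $X_w$ is rationally smooth if and only if exactly
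$\ell(w)$ reflections lie below $w$.
\end{corollary}

These results cover, for instance, the compact hyperbolic triangle groups with
labels at least $4$. They do not settle the Lookup Conjecture for all infinite
Coxeter groups: we prove nothing about groups such as $\widetilde G_2$ which
have a label $2$ or $3$. Theorem~\ref{thm:main} itself becomes false if either
of these labels is allowed; see Section~\ref{sec:examples}.

\subsection{The structure of rationally smooth points}
Richmond and Slofstra \cite{RS} used Billey--Postnikov decompositions to
describe the rationally smooth elements of a class of groups which includes
those of extra-large type. That is the case $x=e$ of \eqref{eq:CP}. Our second
theorem gives structural information at an arbitrary point.

\begin{theorem}\label{thm:structure}
Let $W$ have extra-large type, let $w\neq e$, and suppose that $q_w(x)=0$.
\begin{enumerate}
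\item There is a left descent $s$ of $w$ such that $P_{y,sw}=1$ whenever
$x\le y\le sw$.
\item Let $J\subseteq S$ have two elements. Write $w=Uv$ and $x=gx'$, with
$U,g\in W_J$ and with $v,x'$ minimal in $W_Jv,W_Jx'$. Let $a$ be the largest
element of $W_J$ with $ax'\le v$. If $\ell(U)\ge2$, then one of the following
holds.
\begin{enumerate}
\item[(I)] Either $a=e$, or $a$ is a simple reflection with $Ua<U$.
\item[(II)] The element $U$ has a unique left descent $s$, and
$\max(x,sx)\not\le sw$.
\item[(III)] The group $W_J$ is finite, and neither $U$ nor $a$ is its longest
element $w_J$. The last letter of $U$ differs from the first letter of $a$, and
$\ell(U)+\ell(a)=\ell(w_J)+1$. Moreover $g\in\{w_J,sw_J\}$, where $s$ is the
first letter of $U$.
\end{enumerate}
\end{enumerate}
\end{theorem}

As in \cite{GG}, we organize the edges of the Bruhat graph by dihedral cosets.
Here the cosets are parabolic, and we compare $I_w$ with the shorter interval
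$I_v$. The factorizations of $x$ in $I_UI_v$ form a subset of a polygon or a
line, and $q_w(x)$ counts the excess of edges leaving the coset from this subset.
The main task is to find enough such edges, even when $x$ lies far below $w$.

\subsection*{Outline}
Section~\ref{sec:prelim} collects facts about descents and parabolic cosets.
Section~\ref{sec:fibers} introduces dihedral fibers and expresses the defect in
terms of them, in an arbitrary Coxeter group. Section~\ref{sec:directions}
constructs edges which occur at only a few points of a fiber.
Section~\ref{sec:proof} proves Theorems~\ref{thm:main}
and~\ref{thm:structure}, and Section~\ref{sec:examples} discusses smaller
labels.

\section{Preliminaries}\label{sec:prelim}

Our reference for Coxeter groups is \cite{BB}. We write $D(z)$ and $D_R(z)$ for
the left and right descent sets of $z$. A \emph{neighbor} of $z$ is an element
$z\rho$ with $\rho\in T$.

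\subsection{Parabolic cosets}
For $J\subseteq S$, call $z$ \emph{$J$-minimal} if $D(z)\cap J=\emptyset$.
Every $z$ factors uniquely as $\pi_J(z)z'$ with $\pi_J(z)\in W_J$ and $z'$
$J$-minimal, and we put $\ell_J(z)=\ell(\pi_J(z))$. The map $z\mapsto z'$
preserves Bruhat order. In particular,
\begin{equation}\label{eq:project}
 y\le v\text{ and $y$ is $J$-minimal}\quad\Longrightarrow\quad y\le v'.
\end{equation}
If $*$ denotes the Demazure product, the subword property gives
\begin{equation}\label{eq:product}
 I_gI_v=I_{g*v}.
\end{equation}

\begin{proposition}[\cite{OR,Marietti}]\label{prop:coset}
For any $v,z\in W$ and $J\subseteq S$, the set $I_v\cap W_Jz$ is empty or has a
unique maximal element.
\end{proposition}

A \emph{pair} is a two-element subset $J=\{s,t\}$ of $S$. We write
$m_J=m_{st}$, and $w_J$ for the longest element when $m_J<\infty$. The
condition $k\ne w_J$ is vacuous when $m_J=\infty$. In $W_J$, elements of
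different lengths are comparable, elements of opposite parity are neighbors,
and every vertex of $I_a$ has degree $\ell(a)$. If $t\notin D(z)$ and $r\ne t$,
then
\begin{equation}\label{eq:descent}
 r\in D(tz)\quad\Longleftrightarrow\quad \ell_{\{r,t\}}(z)=m_{rt}-1.
\end{equation}

\subsection{Descents in extra-large type}
Statements like the following are familiar from the study of Coxeter groups
with complete graph; compare \cite{Xi}.

\begin{lemma}\label{lem:descents}
Let $W$ have extra-large type, let $K$ be a pair, and suppose that
$\ell_K(y)\ge2$.
\begin{enumerate}
\item We have $D(y)\subseteq K$.
\item For each pair $K'\ne K$ we have $\ell_{K'}(y)\le2$. If $\ell_K(y)\ge3$,
then $\ell_{K'}(y)\le1$.
\item Let $v=\pi_K(v)v_2$ and $r\in S\setminus K$. If $ry\le v$, then
$y\le v_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take a counterexample of minimal length, with $r\in D(y)\setminus K$
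and with a reduced word for $\pi_K(y)$ beginning $st$. Then
$\pi_{\{r,s\}}(y)=w_{\{r,s\}}$. So $\ell_{\{r,s\}}(sy)\ge2$ and $t\in D(sy)$,
which gives a shorter counterexample.

If $\ell_K(y)\ge3$, then (1), applied twice, shows that the first two letters
of any reduced word for $y$ lie in $K$. This is the second assertion of (2).
The first follows by exchanging $K$ and $K'$.

For (3), we have $ry>y$ by (1), and $ry$ is $K$-minimal by (2) and
\eqref{eq:descent}. Now apply \eqref{eq:project}.
\end{proof}

\section{Defects and dihedral fibers}\label{sec:fibers}

In this section $W$ is an arbitrary Coxeter group.

\subsection{The defect formula}
Fix a pair $J$, put $m=m_J$, and fix $J$-minimal elements $x'\le v$. By
Proposition~\ref{prop:coset}, there is $a\in W_J$ with
\[
 A\coloneqq\{k\in W_J\mid kx'\le v\}=I_a.
\]

\begin{definition}
A \emph{direction} is a reflection $\rho$ with $x'\rho\notin W_Jx'$. Its
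\emph{support} is $\Sigma(\rho)=\{k\in A\mid kx'\rho\le v\}$. We say that
$\rho$ \emph{meets} or \emph{misses} a set according as $\Sigma(\rho)$ does.
For $P\subseteq A$, put
\[
 \varphi(P)=\lvert\{\text{directions meeting }P\}\rvert-\ell(v)+\ell(a).
\]
For $U,g\in W_J$ with $x=gx'\le w=Uv$, the \emph{fiber} of $(x,w,J)$ is
\[
 F=A\cap B,\qquad\text{where }B=\{k\in W_J\mid gk^{-1}\le U\}=I_{U^{-1}}\,g.
\]
We also put $\kappa=\ell(U)+\ell(a)-\ell(U*a)\ge0$.
\end{definition}

The factorizations $x=hz$ with $h\le U$ and $z\le v$ are given by $h=gk^{-1}$
and $z=kx'$ for $k\in F$. So $F$ is nonempty by \eqref{eq:product}.

\begin{proposition}\label{prop:formula}
A direction $\rho$ satisfies $x\rho\le w$ if and only if it meets $F$.
Consequently,
\[
 q_w(x)=\varphi(F)-\kappa.
\]
\end{proposition}
\begin{proof}
The group $W_J$ preserves the sign of each root outside its own root subsystem.
Hence, for a direction $\rho$, whether $kx'\rho<kx'$ does not depend on
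$k\in W_J$.

By \eqref{eq:product}, $x\rho\le w$ if and only if $kx'\rho\le v$ for some
$k\in B$. If this $k$ is not in $A$, then $kx'\rho<kx'$, and therefore
$\Sigma(\rho)=A$. This proves the first assertion.

The other neighbors of $x$ in $I_w$ lie in $I_w\cap W_Jx'=I_{U*a}\,x'$, and
there are $\ell(U*a)$ of them. The formula follows.
\end{proof}

Taking $U=e$, and then $U=c\in D(a)$, we obtain for $k\in A$
\begin{equation}\label{eq:small}
 \varphi(\{k\})=q_v(kx')\ge0,\qquad
 \varphi(\{k,ck\})=q_{cv}(kx')+1\ge1.
\end{equation}

\begin{lemma}\label{lem:reductions}
Let $x\le y\le w$.
\begin{enumerate}
\item If $s\in D(w)$ and $\max(x,sx)\not\le sw$, then
$q_w(y)=q_{sw}(\min(y,sy))$.
\item If $a\le c$ for some $c\in D_R(U)$, then $q_w(y)=q_{cv}(y')$, where $y'$
is the minimum of $W_Jy$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), write $\{y,sy\}=\{y^-<y^+\}$. Then $y^-\le sw$ and $y^+\not\le sw$.
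The degree $d_w(y)$ counts the $\rho$ with $y^-\rho\le sw$ or $y^+\rho\le sw$.
The second condition forces $y^+\rho<y^+$, and hence either $y^+\rho=y^-$ or
$y^-\rho<y^-$. So $d_w(y)=d_{sw}(y^-)+1$.

For (2), the set $A$ attached to $y'\ge x'$ is $\{e\}$ or $\{e,c\}$. This set
is the fiber of both $(y,w,J)$ and $(y',cv,J)$, and the two values of $\kappa$
agree. Apply Proposition~\ref{prop:formula}.
\end{proof}

\subsection{Shapes of fibers}
Regard $W_J$ as a cycle or an infinite path, with a \emph{$c$-edge} $\{k,ck\}$
for each $c\in J$ and $k\in W_J$. For $c\in D(a)$, the set $A$ is a connected
union of $\ell(a)$ $c$-edges. If $a\ne e,w_J$, then $A$ is a path with ends $a$
and $a^-$, where $a^-$ is $a$ with its last letter removed. Likewise, for
$d\in D_R(U)$, the set $B$ is a connected union of $\ell(U)$ $d$-edges. If
$U\ne e,w_J$ has first letter $s$, then the ends of $B$ correspond to $h=U$ and
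$h=sU$.

For the rest of this section, assume that $\ell(U)\ge2$. If $a\ne e$, choose
$c\in D(a)$, lying in $D_R(U)$ if possible, and write $J=\{c,d\}$. Let $j$ be
the number of $c$-edges contained in $F$. Call $k\in F$ \emph{single} if
$ck\notin F$.

\begin{lemma}\label{lem:shape}
Suppose that $a\ne e$. If $F$ has a single vertex, then $B$ is a union of
$d$-edges. Moreover, either $\kappa\le j$, or $F$ is \emph{split}, meaning that:
\begin{itemize}
\item $\kappa=j+1=\ell(U)+\ell(a)-m$ and $U,a\ne w_J$;
\item $F$ has two components, at distance at least three, and each contains one
end of $A$ and exactly one single vertex.
\end{itemize}
\end{lemma}
\begin{proof}
If $c\in D_R(U)$, then $F$ is a nonempty union of $c$-edges. Since there are
$m$ $c$-edges in all,
\[
 j\ge\max(1,\ell(U)+\ell(a)-m)=\kappa .
\]

Otherwise $U,a\ne w_J$, we have $d\in D_R(U)$, and
$\kappa=\max(0,\ell(U)+\ell(a)-m)$. The single vertices are the ends of $B$
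which lie in $A$. If there are $\iota\le2$ of them, then
$2j+\iota=\lvert F\rvert\ge2\kappa$. So $\kappa>j$ forces $\iota=2$,
$\kappa=j+1$, and $A\cup B=W_J$. In this case $F$ is obtained from the cycle by
deleting the complements of $A$ and $B$. These are disjoint, nonadjacent paths
with at least two vertices each.
\end{proof}

\begin{lemma}\label{lem:types}
The triple $(x,w,J)$ has at least one of the following types.
\begin{enumerate}
\item[(I)] Condition \textup{(I)} of Theorem~\ref{thm:structure} holds.
\item[(II)] Condition \textup{(II)} of Theorem~\ref{thm:structure} holds.
\item[(III)] Condition \textup{(III)} of Theorem~\ref{thm:structure} holds, and
$F=\{a,a^-\}$ consists of the two ends of $B$.
\item[(IV)] We have $a\ne e$ and $j\ge1$, and either $\kappa=0$ or
$\lvert F\rvert\ge3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that the type is neither (I) nor (IV).

Suppose that $c\in D_R(U)$. Then $F$ is one $c$-edge and $\ell(a)\ge2$. So
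$U\ne w_J$, and $F$ is an end edge of $B$. Let $s$ be the first letter of $U$.
The elements $h$ in the factorizations of $x$ form the set $\{U,Uc\}$ or
$\{sU,sUc\}$. Thus one of $x,sx$ has only factorizations with $h\in\{U,Uc\}$.
Neither of these elements is below $sU$, so (II) holds.

Suppose that $c\notin D_R(U)$. If $F$ were one $c$-edge, then $A$ would contain
no end of $B$. This would give $A=F$ and $\kappa=0$, which is type (IV). So
$j=0$, and $F$ consists of one or both ends of $B$. If it is one end, then one
of $x,sx$ factors only with $h=U$, and (II) holds. If it is both ends, then $A$
is the path joining them outside $B$. Hence $F=\{a,a^-\}$ and
$\ell(U)+\ell(a)=m+1$. Finally, $g$ is $Ua^-=w_J$ or $sUa^-=sw_J$, so (III)
holds.
\end{proof}

\section{Directions with small support}\label{sec:directions}

From now on $W$ has extra-large type. The following lemma is our source of
directions. Its conclusion is chosen so that it can be passed from one dihedral
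factor of $v$ to the preceding one.

\begin{lemma}\label{lem:escape}
Let $J=\{s,t\}$, let $v$ be $J$-minimal, and let $z\le v$. Suppose that either
$\pi_J(z)=ts$ or $\ell_J(z)\ge3$. Then $z$ has a neighbor $y\le v$ such that
either
\begin{enumerate}
\item[(a)] $\pi_J(y)=e$ and $sty\not\le v$, or
\item[(b)] $\pi_J(y)=s$ and $ty\not\le v$, and moreover $s\in D(z)$.
\end{enumerate}
Any such $y$ lies outside $W_Jz$.
\end{lemma}
\begin{proof}
If $y\in W_Jz$, then by parity we would have $sty\le z$ in case (a), and
$ty\le z$ in case (b). This proves the last assertion.

For existence, we induct on $\ell(v)$. Let $ub$ be the first two letters of a
reduced word for $v$, so that $u\notin J$. Put $K=\{u,b\}$, and write $v=Vv_2$
and $z=pz_1$ with $V=\pi_K(v)$ and $p=\pi_K(z)$. By Lemma~\ref{lem:descents},
$p\in\{e,b,bu\}$. If $p\ne e$, then $b\in D(z)\subseteq J$. If $p=bu$, then
$\ell_J(z)=2$, and so $b=t$.

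We will use the following observation several times:
\begin{equation}\label{eq:star}
 \text{if $\pi_K(y)\in\{ub,ubu\}$ and $y\not\le v_2$, then $y$ satisfies (a).}
\end{equation}
Indeed, $D(y)=\{u\}$ because $m_K\ge4$. For $r\in J\setminus K$ we have
$ry\le sty$, and $ry\not\le v$ by Lemma~\ref{lem:descents}(3).

\emph{Case 1: $buz\le v_2$.}
The word $bup$ is reduced. Apply the inductive hypothesis to $K$, $v_2$, and
$buz$, with $(u,b)$ in the role of $(s,t)$. It gives a neighbor $y_2\le v_2$ of
$buz$ with $\pi_K(y_2)\in\{e,u\}$ and $uby_2\not\le v_2$. Then $y=uby_2\le v$
is a neighbor of $z$, and \eqref{eq:star} applies.

In the remaining cases, $buz\not\le v_2$.

\emph{Case 2: $p\ne e$ and $b=t$.}
Take $y=uz$, which is below $v$ since $u\in D(v)$. Then
$\pi_K(y)\in\{ub,ubu\}$, so $D(y)=\{u\}$ and $D(sty)=\{s\}$. Thus $sty$ is
$K$-minimal and lies above $ty=buz$. By \eqref{eq:project}, $sty\not\le v$.

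\emph{Case 3: $p=b=s$.}
If $ubz_1\not\le v_2$, take $y=ubz_1=uz$ and use \eqref{eq:star}. Otherwise
take $y=ububz_1$, which is a neighbor of $z$ and is below $v$ by
\eqref{eq:product}. It lies above $buz$, so $y\not\le v_2$. By
Lemma~\ref{lem:descents}, $\pi_J(y)\in\{e,s\}$ and $ty\not\le v$. Hence (a) or
(b) holds.

\emph{Case 4: $p=e$.}
If $ubuz\le v$, take $y=ubuz$ and use \eqref{eq:star}. Otherwise, since
$z\le v_2$, equation \eqref{eq:product} shows that $V=ub$ and $uz\not\le v_2$.
Take $y=uz$. It is $J$-minimal by Lemma~\ref{lem:descents}(2) and
\eqref{eq:descent}, so $D(sty)=\{s\}$. If $sty\le v$, then $sty\le bv_2$. This
gives $sty\le v_2$ when $b\ne s$, and $ty\le v_2$ when $b=s$. Both contradict
$y\not\le v_2$.
\end{proof}

We now return to the notation of Section~\ref{sec:fibers}.

\begin{corollary}\label{cor:directions}
Let $k\in A$ and write $J=\{s,t\}$.
\begin{enumerate}
\item If $\ell(k)\ge2$ and $D(k)=\{t\}$, there is a direction $\rho_k$ with
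\[
 k\in\Sigma(\rho_k)\subseteq\{tk,\ k,\ sk,\ tsk\}.
\]
The directions $\rho_k$ can be chosen to be distinct for distinct $k$.
\item If $\ell(k)\ge3$, there is a direction which meets $\{k\}$ and misses
$\{stk,tstk\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:escape} to $z=kx'$, and write $y=z\rho$. In case (a), the
order ideal $\{h\in W_J\mid hy\le v\}$ omits $st$, so it lies in
$\{e,s,t,ts\}$. This gives the containment in (1). In case (b), the same
argument applied to $sy$ gives $\Sigma(\rho)\subseteq\{k,sk,tsk,stsk\}$. Since
$m\ge4$, part (2) follows.

Under the hypothesis of (1), only case (a) occurs. Then $k$ is the unique
element of $W_J$ for which $kx'\rho_k$ is $J$-minimal, so $\rho_k$ determines
$k$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We prove the following three statements together, by induction on $\ell(w)$.

\begin{theorem}\label{thm:induction}
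Suppose that $q_w(x)=0$. Then:
\begin{enumerate}
\item[(A)] there is no pair $J$ with $\ell_J(w)\ge2$ for which $(x,w,J)$ has
type \textup{(IV)};
\item[(B)] $q_w(y)=0$ for all $y\in[x,w]$;
\item[(C)] if $w\ne e$, there is $s\in D(w)$ with $q_{sw}(y)=0$ whenever
$x\le y\le sw$.
\end{enumerate}
\end{theorem}

The case $w=e$ is trivial. Fix $w\ne e$, and assume
Theorem~\ref{thm:induction} for all shorter elements.

\subsection{Excluding large fibers}
Let $w=Uv$ with $\ell(U)\ge2$, and keep the notation of
Section~\ref{sec:fibers}. The inductive hypothesis applies to both $v$ and
$cv$. We first study the $c$-edges for which the second inequality in
\eqref{eq:small} is an equality.

\begin{lemma}\label{lem:regular-edge}
Suppose that $\ell(a)\ge2$. Let $Q=\{k<ck\}\subseteq A$ satisfy
$\varphi(Q)=1$. Then there are two distinct directions meeting $Q$, the first
of which has support in $Q$. The second also has support in $Q$, except
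possibly when
\begin{equation}\label{eq:exceptional}
 k\in\{d,dc\},\qquad \varphi(\{e,c\})>1,\qquad \varphi(\{dk\})\ge1.
\end{equation}
If this exception occurs with $k=dc$, the second support lies in $\{c,dc\}$.
\end{lemma}
\begin{proof}
Fix $u\in D(v)$ and put $K=\{c,u\}$. Let $z=kx'$, and write $v=Vv_2$ and
$z=pz_1$ with $V=\pi_K(v)$ and $p=\pi_K(z)$. Neither $V$ nor $p$ has $c$ as a
left descent. Let $a_2$ be the largest element of $W_K$ with $a_2z_1\le v_2$.

We first note that
\begin{equation}\label{eq:long-prefix}
 \ell(p)\ge2\quad\Longrightarrow\quad p\le a_2 .
\end{equation}
Indeed, if $\ell(p)\ge2$ then $D(z)=\{u\}$, so $k=e$. Then $dz\le v$ because
$\ell(a)\ge2$, and Lemma~\ref{lem:descents}(3) gives $z\le v_2$.

By \eqref{eq:small} we have $q_{cv}(z)=0$, so $(z,cv,K)$ does not have type
(IV). It does not have type (II), because $z,cz\le v$. In type (III) we would
have $p=cw_K$, hence $a_2=p$ by \eqref{eq:long-prefix}, and hence $cV=cu$. But
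then the last letter of $cV$ would equal the first letter of $a_2$. So the type
is (I), that is,
\[
 a_2\in\{e\}\cup D_R(cV).
\]
In particular $\ell(p)\le1$, by \eqref{eq:long-prefix}.

If $\ell(V)\ge3$, consider the two elements $ucz_1$ and $ucuz_1$. If
$\ell(V)\le2$, then $cV\ne w_K$, and so $V*a_2=V$. As $cz\le v$, we get
$cp\le V$, which forces $V=uc$, $p=e$, and $a_2\le c$. In this case consider
$ucz$ and $uz$.

Each of these elements $y$ is below $v$ but not below $v_2$, and is a neighbor
of $z$ or $cz$. The two elements and $z$ lie in three different cosets of
$W_J$, since $W_J\cap W_K=\{e,c\}$. We have thus found two distinct directions
meeting $Q$. If $\ell_K(y)\ge2$, then $y$ is $J$-minimal and $dy\not\le v$ by
Lemma~\ref{lem:descents}. So the corresponding support lies in $Q$.

It remains to consider $y=uz$, where $V=uc$, $p=e$, and $a_2\le c$. Here
$cy\not\le v$, since $cu\not\le V*a_2$. If $\ell_{\{d,u\}}(z)\le1$, then
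\eqref{eq:descent} shows that $y$ is $J$-minimal and $dy$ is $K$-minimal. So
$dy\not\le v$, and the support is $\{k\}$.

Otherwise $dz<z$ and $u\in D(dz)$. We verify the three conditions in
\eqref{eq:exceptional}.
\begin{itemize}
\item Lemma~\ref{lem:descents}(1) gives $\ell_J(dz)\le1$, so $k\in\{d,dc\}$.
\item Suppose that $\varphi(\{e,c\})=1$. The argument above, applied to the
edge $\{e,c\}$ with the same $V=uc$, shows that $x'$ is $K$-minimal. Then
neither $x'$ nor $cx'$ has $u$ as a left descent. This is a contradiction,
since $dz$ is one of them.
\item Since $z$ is $K$-minimal, we have $udz<dz<z\le v_2$. So $(dz,v,K)$ does
not have type (II). Let $a_3$ be its element $a$; then
$a_3\ge\pi_K(dz)\ge u$, which rules out type (I). In type (III) we would have
$\pi_K(dz)=w_K$, because $u\in D(dz)$, and this contradicts $a_3\ne w_K$. So
the type is (IV), and $\varphi(\{dk\})=q_v(dz)\ge1$ by induction.
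\end{itemize}

Finally, if $k=dc$, then $\ell_{\{d,u\}}(z)\le2$ by
Lemma~\ref{lem:descents}(2), so $y$ is $J$-minimal. Since $cy\not\le v$, the
support lies in $\{k,dk\}=\{dc,c\}$.
\end{proof}

\begin{proposition}\label{prop:IV}
If $(x,w,J)$ has type \textup{(IV)}, then $\varphi(F)>\kappa$.
\end{proposition}
\begin{proof}
If $\kappa=0$, this follows from \eqref{eq:small}. So assume that
$\lvert F\rvert\ge3$, and hence that $\ell(a)\ge2$.

For $0\le n<m$, let $P_n$ be the $c$-edge whose vertices have lengths $n$ and
$n+1$. These edges occur in the order
\[
 \ldots,\ P_3,\ P_1,\ P_0,\ P_2,\ P_4,\ \ldots,
\]
and if $m<\infty$, then $P_{m-1}$ lies between $P_{m-3}$ and $P_{m-2}$. Let
$P=P_i$ be the $c$-edge in $F$ with the smallest index.

If $F$ is split, let $F_1$ be the component containing $P$ and let $F_2$ be the
other. In this case $\ell(a)=\kappa+m-\ell(U)\ge3$, so both ends of $A$ have
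length at least two. Also, by Lemma~\ref{lem:shape} and
Corollary~\ref{cor:directions},
\begin{equation}\label{eq:far}
 \rho_k\text{ misses }F_1\quad\text{for every }k\in F_2\text{ with }\ell(k)\ge2.
\end{equation}

\emph{Case 1: $\varphi(P)\ge2$.}
It suffices to find $\kappa-1$ directions which meet $F$ and miss $P$.

Let $P_n\subseteq F$ with $i<n<m-1$, and let $k$ be its longer vertex. Then
$\Sigma(\rho_k)$ lies in the union of $P_n$ and an adjacent $c$-edge of larger
index. So $\rho_k$ misses $P$.

If $P_{m-1}\subseteq F$, then $a=w_J$, and $F=B$ is a connected union of at
least two $c$-edges. We obtain one further direction as follows.
\begin{itemize}
\item If $i\le m-4$, take $\rho_k$ for the shorter vertex $k$ of $P_{m-1}$. Its
support lies in $P_{m-3}\cup P_{m-1}\cup P_{m-2}$.
\item If $i=m-3$ and $P_{m-2}\subseteq F$, take $\rho_k$ for the shorter vertex
$k$ of $P_{m-2}$. Its support lies in $P_{m-4}\cup P_{m-2}\cup P_{m-1}$.
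\item Otherwise $F=P_{m-1}\cup P$ is a path $k,ck,dck,cdck$ with
$k\in P_{m-1}$. Since $\ell(k)\ge3$, Corollary~\ref{cor:directions}(2) with
$t=c$ gives a direction which meets $F$ and misses $P$.
\end{itemize}

This produces $j-1$ distinct directions, which is enough if $\kappa\le j$.

Suppose that $F$ is split, and let $F_1$ and $F_2$ contain $j_1$ and $j_2$
$c$-edges. The edges of $F_1$ give $j_1-1$ directions as above. By
\eqref{eq:far}, it is enough to find $j_2+1$ vertices of length at least two in
$F_2$. If $j_2=0$, then $F_2$ consists of an end of $A$, which will do. If
$j_2\ge1$, then the $c$-edges of $F_2$ have index at least two, because $P_0$
and $P_1$ are adjacent. They supply $2j_2\ge j_2+1$ such vertices.

\emph{Case 2: $\varphi(P)=1$.}
By \eqref{eq:small} and statement (B) for $cv$, every $c$-edge $Q\subseteq F$
has $\varphi(Q)=1$. So Lemma~\ref{lem:regular-edge} applies to each of them.
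Call $Q$ \emph{exceptional} if the support of its second direction is not
contained in $Q$. By \eqref{eq:exceptional}, only $P_1$ and $P_2$ can be
exceptional, and only when $P_0\not\subseteq F$.

Suppose that $F$ has no single vertex, so that $j\ge2$ and $\kappa\le j$. An
edge $Q\ne P$ can be exceptional only if $Q=P_2$ and $P=P_1$. In that case its
second support lies in $\{c,dc\}$, which meets no other $c$-edge of $F$. So the
edges $Q\ne P$ give $2(j-1)$ distinct directions missing $P$, and
\[
 \varphi(F)\ge1+2(j-1)>j\ge\kappa.
\]

Suppose now that $F$ has a single vertex. We claim that
\begin{equation}\label{eq:2j}
 \varphi(F)\ge2j .
\end{equation}
If no edge is exceptional, let $k_0$ be a single vertex, chosen in $F_1$ if $F$
is split. We have $2j$ directions which meet $F$ and miss $\{k_0\}$, and
$\varphi(\{k_0\})\ge0$.

If $\{k<ck\}$ is exceptional, put $k_0=dk\in P_0$. Then $k_0\in F$, since
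$k_0<k$ and $B$ is a union of $d$-edges. As $P_0\not\subseteq F$, the vertex
$k_0$ is single and there is no second exceptional edge. We have $2j-1$
directions which meet $F$ and miss $\{k_0\}$, and $\varphi(\{k_0\})\ge1$. This
proves \eqref{eq:2j}.

We are done unless $F$ is split with $j=1$ and $\kappa=2$. In that case
$k_0\in F_1$, so the count just made gives $\varphi(F_1)\ge2$. The component
$F_2$ consists of an end of $A$, so \eqref{eq:far} gives $\varphi(F)\ge3$.
\end{proof}

\subsection{Completing the induction}

\begin{proof}[Proof of Theorem~\ref{thm:induction}]
Statement (A) follows from Propositions~\ref{prop:formula} and~\ref{prop:IV}.

If $\max(x,sx)\not\le sw$ for some $s\in D(w)$, then (B) and (C) follow from
Lemma~\ref{lem:reductions}(1) and statement (B) for $sw$. Otherwise
$\ell(w)\ge2$, and we may choose a pair $J$ with $\ell_J(w)\ge2$. By
Lemma~\ref{lem:types}, $(x,w,J)$ has type (I) or (III).

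\emph{Type \textup{(I)}.}
Choose $c\in D_R(U)$ with $a\le c$. By Lemma~\ref{lem:reductions}(2),
$q_{cv}(x')=0$. So by induction $q_w(y)=q_{cv}(y')=0$ for all $y\in[x,w]$. Let
$s$ be the first letter of a reduced word for $U$ ending in $c$. Then
$c\in D_R(sU)$, and the same lemma gives $q_{sw}(y)=q_{cv}(y')=0$ whenever
$x\le y\le sw$.

\emph{Type \textup{(III)}.}
Let $s$ be the first letter of $U$. Here $\kappa=1$, so
$\varphi(\{a,a^-\})=1$. The vertices $a$ and $a^-$ are at distance at least
three, so $\rho_a$ misses $\{a^-\}$. Hence $q_v(a^-x')=\varphi(\{a^-\})=0$. By
induction there is $u\in D(v)$ such that, with $v_1=uv$,
\begin{equation}\label{eq:regular}
 q_v=0\text{ on }[a^-x',v],\qquad q_{v_1}=0\text{ on }[a^-x',v_1].
\end{equation}

Let $y\in[x,w]$, and suppose that $y=hz$ with $h\le U$ and $z\le v$. Then
$x\in I_hI_z$ by \eqref{eq:product}. Comparing with the two factorizations of
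$x$, we find that $h\in\{U,sU\}$ and $z\ge a^-x'$.

If $y\le sw$, the fiber of $(y,sw,J)$ is therefore one point. So $q_{sw}(y)=0$
by Proposition~\ref{prop:formula}, \eqref{eq:regular}, and Deodhar's
inequality. This proves (C). In the same way, $q_w(y)=0$ if the fiber of
$(y,w,J)$ is one point.

Suppose instead that this fiber has two points, as it does for $y=x$. They are
the two ends of the set $B$ attached to $y$. The set $A$ attached to $y'$ is
the path joining them outside $B$, so it has $2\ell(a)$ elements. As it is
contained in $I_a$, it equals $I_a$. Thus the fiber is $\{a,a^-\}$. Put
$z_+=ay'$, $z_-=a^-y'$, and $w^*=U*v_1$. We claim that $y\le w^*$ and that
\begin{equation}\label{eq:plus-two}
 d_w(y)=d_{w^*}(y)+2 .
\end{equation}

Since $\ell(a)\ge2$, we have $u\notin D(z_+)$, so $z_-\le z_+\le v_1$. Hence
$I_v\cap W_Jy'\subseteq I_{v_1}$. Since $U*a=w_J$, we also get
$W_Jy'\subseteq I_{w^*}$. By \eqref{eq:regular}, each of $z_\pm$ has exactly
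one neighbor $z_\pm\rho_\pm$ in $I_v\setminus I_{v_1}$, and $\rho_\pm$ is a
direction. By Proposition~\ref{prop:formula}, every neighbor of $y$ in
$I_w\setminus I_{w^*}$ is $y\rho_+$ or $y\rho_-$.

The element $z_\pm\rho_\pm$ has $u$ as a left descent, so
$\ell_J(z_\pm\rho_\pm)\le1$. The element $z_\mp\rho_\pm$ lies in the same coset
of $W_J$, at distance at least three, so $\ell_J(z_\mp\rho_\pm)\ge2$. It
therefore does not have $u$ as a left descent, which shows that
$\rho_+\ne\rho_-$. It also lies above $z_\pm\rho_\pm$, so it is not below
$v_1$. If $k\in B$ is outside the fiber, then $ky'\rho_\pm>ky'$ and
$ky'\not\le v$. We conclude that no element $ky'\rho_\pm$ with $k\in B$ is
below $v_1$. Thus $y\rho_\pm\not\le w^*$, which proves \eqref{eq:plus-two}.

Finally, let $p=\pi_J(v_1)$. Since $x'\le v_1$, we have $px'\le v_1$ by
\eqref{eq:project}, and so $p\le a$. Hence $\ell(U)+\ell(p)-1\le m$, which
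gives $\ell(U*p)\ge\ell(U)+\ell(p)-1$. It follows that
$\ell(w^*)\ge\ell(w)-2$.

Now take $y=x$ in \eqref{eq:plus-two}. Deodhar's inequality forces
$\ell(w^*)=\ell(w)-2$ and $q_{w^*}(x)=0$. For general $y$, equation
\eqref{eq:plus-two} and statement (B) for $w^*$ then give
$q_w(y)=q_{w^*}(y)=0$. This proves (B).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:structure}]
Theorem~\ref{thm:main} is statement (B) together with \eqref{eq:CP}. Part (1)
of Theorem~\ref{thm:structure} follows from (C) and \eqref{eq:CP}. Part (2)
follows from (A) and Lemma~\ref{lem:types}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:lookup} and~\ref{cor:KM}]
The hypothesis of the Lookup Conjecture includes $q_w(x)=0$, so
Corollary~\ref{cor:lookup} follows from Theorem~\ref{thm:main}.

The condition $a_{ij}a_{ji}\ge2$ says that $m_{ij}\in\{4,6,\infty\}$. The
number of invariant curves of $X_w$ through $x$ is $d_w(x)$, and
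$\dim X_w=\ell(w)$ \cite{Kumar}. This gives the first assertion of
Corollary~\ref{cor:KM}, and the second is the case $x=e$.
\end{proof}

\section{Smaller labels}\label{sec:examples}

Neither of the labels $2$ and $3$ can be admitted in Theorem~\ref{thm:main}.
Its failure in type $\widetilde A_2$ is known from \cite{GL,BGAffine}. Both
examples below can be checked directly from the subword property.

\begin{example}
Let $S=\{r,s,t\}$ with all labels equal to $3$, and take $w=rstrst$ and $x=rt$.
The upward neighbors of $x$ in $I_w$ are $rtr$, $rst$, $rts$, and $srt$, so
$q_w(x)=0$. However, $y=rst$ has the four covers $rstr$, $rsts$, $srst$, and
$trst$ in $I_w$, while $\ell(w)-\ell(y)=3$. So $q_w(y)>0$.
\end{example}

\begin{example}
Let $m_{rt}=2$, $m_{st}=4$, and $m_{rs}\ge3$, and take $w=stsrsts$ and $x=sts$.
The upward neighbors of $x$ in $I_w$ are $stst$, $rsts$, $stsr$, and $srts$, so
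$q_w(x)=0$. However, $y=stst$ has the four covers $rstst$, $ststr$, $srtst$,
and $tsrts$ in $I_w$. So again $q_w(y)>0$.
\end{example}

In both examples the positive defect occurs at a neighbor of $x$, in agreement
with the Lookup Conjecture.

\begin{thebibliography}{99}

\bibitem{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate
Texts in Mathematics 231, Springer, 2005.

\bibitem{BG}
B.~D. Boe and W.~Graham, \emph{A lookup conjecture for rational smoothness},
Amer. J. Math. \textbf{125} (2003).

\bibitem{BGAffine}
B.~D. Boe and W.~Graham, \emph{Singular loci of Schubert varieties and the
Lookup Conjecture in type $\tilde A_2$}, arXiv:2407.02338.

\bibitem{Carrell}
J.~B. Carrell, \emph{The Bruhat graph of a Coxeter group, a conjecture of
Deodhar, and rational smoothness of Schubert varieties}, Proc. Sympos. Pure
Math. \textbf{56}, Part 1, Amer. Math. Soc., 1994.

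\bibitem{Deodhar}
V.~V. Deodhar, \emph{Local Poincar\'e duality and non-singularity of Schubert
varieties}, Comm. Algebra \textbf{13} (1985).

\bibitem{Dyer}
M.~J. Dyer, \emph{The nil Hecke ring and Deodhar's conjecture on Bruhat
intervals}, Invent. Math. \textbf{111} (1993).

\bibitem{EW}
B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann.
of Math. \textbf{180} (2014).

\bibitem{GG}
C.~Gaetz and Y.~Gao, \emph{Reflection subgroups and the Lookup Conjecture},
arXiv:2611.33572.

\bibitem{GL}
W.~Graham and W.~Li, \emph{The Bruhat order, the lookup conjecture and spiral
Schubert varieties of type $\tilde A_2$}, Transform. Groups \textbf{20} (2015).

\bibitem{Kumar}
S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation
theory}, Progress in Mathematics 204, Birkh\"auser, 2002.

\bibitem{Marietti}
M.~Marietti, \emph{Bruhat intervals and parabolic cosets in arbitrary Coxeter
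groups}, arXiv:2205.07733.

\bibitem{OR}
S.~Oh and E.~Richmond, \emph{The parabolic coset structure of Bruhat intervals
in Coxeter groups}, arXiv:2204.11959.

\bibitem{Plaza}
D.~Plaza, \emph{Graded cellularity and the monotonicity conjecture}, J. Algebra
\textbf{473} (2017).

\bibitem{RS}
E.~Richmond and W.~Slofstra, \emph{Rationally smooth elements of Coxeter groups
and triangle group avoidance}, arXiv:1206.5746.

\bibitem{Xi}
N.~Xi, \emph{Lusztig's $a$-function for Coxeter groups with complete graphs},
arXiv:1106.2424.

\end{thebibliography}
\end{document}
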